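\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Bp}{\mathcal B^+}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bS}{\mathbf S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ep}{\epsilon}
\newcommand{\Ds}{(-\Delta)^s}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Sharp volume estimates]{Sharp volume estimates for the fractional Allen--Cahn equation and stationary nonlocal minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

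\begin{document}

\begin{abstract}
We find the optimal bound, in terms of the energy, for the size of the transition set of an arbitrary solution to the fractional Allen--Cahn equation, for every $s\in(0,1)$ and $n\ge2$. When $s<1/2$, the $r$-neighborhood of this set has volume at most $Cr(1+\text{energy})^{1/(2s)}$. Wang, Wei and Wu had obtained the order $r$, with a constant depending in an unspecified way on the energy and on the $L^\infty$ norm. We also show that the area of a stationary nonlocal minimal surface is locally at most $C((1-2s)P_{2s})^{1/(2s)}$, where $C$ stays bounded as $s\uparrow1/2$. Periodic layers attain these bounds. The main tool is a reverse H\"older inequality for the energy density.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $n\ge2$, $s\in(0,1)$ and $\ep\in(0,1)$. We are concerned with the equation
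\begin{equation}\label{AC}
\Ds u+\ep^{-2s}W'(u)=0\quad\text{in }B_{40}\subset\R^n,
\end{equation}
where $\Ds u(x)=\gamma_{n,s}\,\mathrm{p.v.}\int(u(x)-u(y))|x-y|^{-n-2s}dy$ has symbol $|\xi|^{2s}$. The potential satisfies:
\begin{itemize}
\item[(H1)] $W\in C^2(\R;[0,\infty))$;
\item[(H2)] $\{W=0\}=\{\pm1\}$ and $W''(\pm1)>0$;
\item[(H3)] $tW'(t)>0$ for $|t|>1$, and $\liminf_{|t|\to\infty}|W'(t)|>0$.
\end{itemize}
These conditions follow from those imposed in \cite{MSW,WWW}. By a \emph{solution} we mean a weak solution $u\in L^\infty(\R^n)$ whose energy
\[
\mathcal E_\ep(u,B_{40})=\frac{\gamma_{n,s}}4\iint_{\R^{2n}\setminus(B_{40}^c\times B_{40}^c)}\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dx\,dy+\frac1{\ep^{2s}}\int_{B_{40}}W(u)\,dx
\]
is finite. For $\tau\in(0,1)$, its \emph{transition set} is $\Sigma_\tau=\{x\in B_{40}:|u(x)|\le1-\tau\}$.

For $s<1/2$, the sharp interface counterpart of $\mathcal E_\ep$ is the fractional perimeter of Caffarelli, Roquejoffre and Savin \cite{CRS},
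\[
P_{2s}(E,\Omega)=\frac12\iint_{\R^{2n}\setminus(\Omega^c\times\Omega^c)}\frac{|\chi_E(x)-\chi_E(y)|}{|x-y|^{n+2s}}\,dx\,dy .
\]

\begin{defi}
A Borel set $E$ with $P_{2s}(E,\Omega)<\infty$ is \emph{stationary} in $\Omega$ if the first variation of $P_{2s}(\cdot,\Omega)$ at $E$ vanishes along the flow of every $X\in C_c^1(\Omega;\R^n)$. We write $\partial E$ for the set of points $x$ such that $0<|E\cap B_r(x)|<|B_r|$ for all $r>0$.
\end{defi}

Savin and Valdinoci \cite{SV1,SV2} established $\Gamma$-convergence and density estimates for minimizers of $\mathcal E_\ep$. For $s<1/2$, perimeter and $BV$ bounds are known under stability \cite{CSV,CCS} or a bound on the Morse index \cite{CFS}. The limit $s\uparrow1/2$ was studied under an index bound in \cite{FS}.

General critical points were first treated by Millot, Sire and Wang \cite{MSW}. For $s<1/2$ and bounded energy, they proved convergence to a stationary set, and bounded the volume of the $r$-neighborhood of $\Sigma_\tau$ by $Cr^\alpha$ for every $\alpha<1$. Wang, Wei and Wu \cite[Theorems 1.3 and 1.8]{WWW} reached $\alpha=1$ by the method of Naber and Valtorta \cite{NV}, and bounded $\mathcal H^{n-1}(\partial E)$ locally for stationary $E$. Using this bound, K.~Wang and Y.~Wang \cite{WW} recently proved that $\partial E$ is smooth near any point with a tangent half-space. The constants in \cite{WWW} come from compactness arguments, so their dependence on the energy, on $\|u\|_{L^\infty}$ and on $s$ is left open. We know of no corresponding volume estimate for general solutions when $s\ge1/2$.

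\subsection{Main results}
Let $\cJ_r(A)$ denote the open $r$-neighborhood of $A$. Given a solution $u$, put
\begin{equation}\label{defm}
\Lambda=1+\mathcal E_\ep(u,B_{40}),\qquad
\fm=\begin{cases}
\Lambda^{1/(2s)},&0<s<\frac12,\\[2pt]
\Lambda\big/\log\big(2+\frac1{\ep\Lambda}\big),&s=\frac12,\\[2pt]
\ep^{2s-1}\Lambda,&\frac12<s<1.
\end{cases}
\end{equation}

\begin{thm}\label{main}
Let $s,\tau\in(0,1)$. There is $C=C(n,s,\tau,W)$ such that every solution of \eqref{AC} satisfies
\begin{equation}\label{vol}
\mathscr L^n\big(\cJ_r(\Sigma_\tau\cap B_1)\big)\le C\,\fm\,r\qquad\text{for all }r\in[\ep,1].
\end{equation}
\end{thm}

\begin{rmk}
The constant depends neither on $\|u\|_{L^\infty}$ nor on the exterior values of $u$. For $s<1/2$, Theorem \ref{main} contains \cite[Theorem 1.3]{WWW}. For $s\ge1/2$, the quantity $\fm$ is bounded when the energy has the natural size of one interface, namely $|\log\ep|$ for $s=1/2$ and $\ep^{1-2s}$ for $s>1/2$. In each of the three ranges, \eqref{vol} is attained up to a constant by periodic solutions of any period between $4\ep$ and $2$; see Section \ref{sec:last}.
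\end{rmk}

The potential energy estimate of \cite[Proposition 1.5]{WWW} now takes the following form.

\begin{prop}\label{potential}
Let $s<1/2$, let $u$ solve \eqref{AC}, and put $t=\ep\Lambda^{1/(2s)}$. With $C=C(n,s,W)$,
\[
\int_{B_{1/2}}W(u)\,dx\le\begin{cases}Ct^{4s},&0<s<\frac14,\\ Ct\log(2+1/t),&s=\frac14,\\ Ct,&\frac14<s<\frac12.\end{cases}
\]
\end{prop}

For stationary sets we also obtain the sharp dependence on $s$ near $1/2$.

\begin{thm}\label{sets}
Let $0<s_0\le s<1/2$, and let $E$ be stationary in $B_{40}$. There is $C=C(n,s_0)$ such that, for all $r\in(0,1]$,
\begin{equation}\label{per}
\mathcal H^{n-1}(\partial E\cap B_1)+\frac1r\,\mathscr L^n\big(\cJ_r(\partial E\cap B_1)\big)\le C\big((1-2s)P_{2s}(E,B_{40})\big)^{1/(2s)}.
\end{equation}
\end{thm}

\begin{rmk}
Every set satisfies the interpolation inequality
\[
(1-2s)P_{2s}(E,B_{1/2})\le C\big(1+\operatorname{Per}(E,B_1)\big)^{2s}.
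\]
Theorem \ref{sets} says that stationary sets satisfy the reverse inequality, up to enlarging the ball. In particular, stationary sets with $s\uparrow1/2$ and $(1-2s)P_{2s}$ bounded have locally bounded classical perimeter, without any assumption on the index. We do not claim uniformity in $s$ in Theorem \ref{main}.
\end{rmk}

\subsection{The extension problem}
From now on $\sigma=2s$ and $a=1-2s$. Points of the upper half-space are written $\mathbf y=(y,z)$, and $x\in\R^n$ is identified with $(x,0)$. We put $\Bp_r(x)=\{\mathbf y:z\ge0,\ |\mathbf y-x|<r\}$, and $\nabla'$ denotes the horizontal gradient. The extension of Caffarelli and Silvestre \cite{CS} is $U(\cdot,z)=u*K_z$, where $K_z(y)$ is the multiple of $z^\sigma(|y|^2+z^2)^{-(n+\sigma)/2}$ with integral one.

\begin{defi}
Let $s\le1/2$. Suppose that $U\in H^1(\Bp_R,z^ad\mathbf y)$ solves $\dv(z^a\nabla U)=0$ for $z>0$, and that $0\le V\in L^1(B_R)$. We call $(U,V)$ a \emph{stationary pair} in $\Bp_R$ if
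\begin{equation}\label{stat}
\int z^a\Big[\frac{|\nabla U|^2}2\Big(\dv\mathbf X+\frac azX_{n+1}\Big)-D\mathbf X(\nabla U,\nabla U)\Big]d\mathbf y+\int_{B_R}V\dv'X\,dy=0
\end{equation}
for all $\mathbf X=(X,X_{n+1})\in C_c^1(\Bp_R;\R^{n+1})$ with $X_{n+1}=0$ on $\{z=0\}$. Its energy measure and density are
\[
\mu=\tfrac12z^a|\nabla U|^2d\mathbf y+V\,dy|_{\{z=0\}},\qquad
\Theta(x,r)=r^{\sigma-n}\int\Big(1-\frac{|\mathbf y-x|^2}{r^2}\Big)_+^2d\mu .
\]
\end{defi}

If $E$ is stationary in $B_{40}$, then the extension of $\chi_E-\chi_{E^c}$ and $V=0$ form a stationary pair in $\Bp_{30}$ \cite[Remark 2.15 and (6.2)]{MSW}. If $u$ solves \eqref{AC}, then $d_s\lim_{z\downarrow0}z^aU_z=\ep^{-\sigma}W'(u)$ for a constant $d_s>0$. Multiplying the equation for $U$ by $\mathbf X\cdot\nabla U$ gives \eqref{stat} with $V=W(u)/(d_s\ep^\sigma)$. The class of stationary pairs is invariant under the rescaling $\big(U(x+t\,\cdot),\,t^\sigma V(x+t\,\cdot)\big)$, and $\Theta$ is scale invariant.

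Let $\cN(A,r)$ be the least number of balls of radius $r$ needed to cover $A$. For $s<1/2$, our results follow from the next statement.

\begin{thm}\label{cover}
Let $s_0\le s<1/2$, $\lambda\in(0,1)$ and $L,\Lambda\ge1$. Let $(U,V)$ be a stationary pair in $\Bp_{30}$ with
\begin{equation}\label{adm}
a\,\mu(\Bp_{30})\le\Lambda,\qquad |U|\le L(1+\Lambda^{1/2}z^\sigma).
\end{equation}
Then, for all $r\in(0,1]$,
\[
\cN\big(\{x\in B_1:a\,\Theta(x,r)\ge\lambda\},r\big)\le C(n,s_0,\lambda,L)\,\Lambda^{1/\sigma}r^{1-n}.
\]
\end{thm}

The exponent $1/\sigma$ has the following origin. Integrating \eqref{stat} in $z$ produces an energy density $e$ and a matrix $\bS\ge0$ on $\R^n$ such that $\nabla e=\dv\bS$, up to lower order terms. Vertical variations show that $\tr\bS\le\sigma e$ on average wherever the energy is large. The operator $\Delta^{-1}\dv\dv$ has norm at most $p-1$ on $L^p$ for $p\ge2$. Hence averages of $e$ satisfy a reverse H\"older inequality for $2\le p<1+1/\sigma$, and this range goes beyond $1/\sigma$. It follows that most balls of radius about $\Lambda^{-1/\sigma}$ have bounded density, and the others can be absorbed. Higher integrability of positive divergence-free tensors was discovered, in another form, by Serre \cite{Se}. The constant $p-1$ rests on ideas from the recent work on the Iwaniec conjecture and on obstacle decompositions \cite{Ag,Gu,OSS,BHV}.

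For $s\ge1/2$ the monotonicity formula is too weak to give a lower bound of order $r^{n-1}$. We obtain one by sliding curved layers, in the spirit of Savin's measure estimates \cite{Sa1,Sa2}. The case $s=1/2$ also needs a bound on the potential energy, analogous to the Ginzburg--Landau estimates of \cite{BOS}, which we derive from the stress tensor.

Section \ref{sec:prelim} contains preliminaries. Section \ref{sec:bounded} treats bounded densities, and Section \ref{sec:RH} proves the reverse H\"older inequality. They are combined in Section \ref{sec:small}. Sections \ref{sec:density} and \ref{sec:large} deal with $s\ge1/2$. The last section contains the proof of Proposition \ref{potential} and the examples.

\medskip
\noindent\textbf{Notations.}
\begin{itemize}
\item $|\cdot|$ is the Hilbert--Schmidt norm on matrices, and the Lebesgue measure on sets.
\item In statements about stationary pairs or sets, $s_0\le s\le1/2$, and the constants $C,c$ depend only on $n$, $s_0$ and the parameters indicated. For solutions of \eqref{AC} they depend on $n,s,\tau,W$.
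\item We fix $\tau_0\in(0,1/4)$ such that $W''(t)\ge c_0>0$ whenever $\big||t|-1\big|\le2\tau_0$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

For a stationary pair, let $\psi_x(\mathbf y)=(\mathbf y-x)\cdot\nabla U(\mathbf y)$ and $D(x,r)=r\partial_r\Theta(x,r)$. Note that
\begin{equation}\label{comp}
\tfrac12r^{\sigma-n}\mu(\Bp_{r/2}(x))\le\Theta(x,r)\le r^{\sigma-n}\mu(\Bp_r(x)).
\end{equation}
The first formula below is a smoothed version of the monotonicity formula of \cite{MSW}.

\begin{lem}\label{mono}
With $\phi=(1-|\mathbf y-x|^2/r^2)_+^2$, we have
\begin{gather}
D(x,r)=r^{\sigma-n}\Big(\frac4{r^2}\int\phi^{1/2}z^a\psi_x^2\,d\mathbf y+\sigma\int\phi V\,dy\Big)\ge0,\label{D}\\
r^{\sigma-n}\int\phi\, z^a|\nabla'U|^2\,d\mathbf y\ge\sigma\Theta(x,r)-D(x,r).\label{nondeg}
\end{gather}
\end{lem}

\begin{proof}
Let $x=0$ and $r=1$. The choice $\mathbf X=\phi\,\mathbf y$ in \eqref{stat} gives \eqref{D}. The choice $\mathbf X=(0,z\phi)$ gives
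\[
\int\phi z^a|\nabla'U|^2=\sigma\Big(\Theta(0,1)-\int\phi V\Big)+2\int\phi^{1/2}z^a\big(z^2|\nabla U|^2-2zU_z\psi_0\big).
\]
Since $z^2|\nabla U|^2-2zU_z\psi_0\ge-\psi_0^2$, we get \eqref{nondeg}.
\end{proof}

\begin{lem}\label{ext}
The extension $U$ of a bounded function $u$ satisfies, for a.e.\ $x$,
\[
\int_0^\infty z^a|\nabla U(x,z)|^2dz\le C\int_{\R^n}\frac{|u(x+h)-u(x)|^2}{|h|^{n+\sigma}}\,dh .
\]
\end{lem}

\begin{proof}
The full gradient of the kernel has integral zero in $h$, and $|\nabla K_z(h)|\le Cz^{\sigma-1}(|h|+z)^{-n-\sigma}$. By the Cauchy--Schwarz inequality,
\[
z^a|\nabla U(x,z)|^2\le Cz^{\sigma/2-1}\int\frac{|u(x+h)-u(x)|^2}{(|h|+z)^{n+3\sigma/2}}\,dh .
\]
Now integrate in $z$.
\end{proof}

The next lemma is a clearing-out property with the right dependence on $s$. The factor $a$ arises as in the inequality of Bourgain, Brezis and Mironescu \cite{BBM}.

\begin{lem}\label{clear}
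Let $s_0\le s<1/2$ and let $E$ be stationary in $B_{40}$. Then $a\,\Theta(x,r)\ge\lambda_0(n,s_0)>0$ for all $x\in\partial E\cap B_1$ and $r\in(0,1]$.
\end{lem}

\begin{proof}
Let $u=\chi_E-\chi_{E^c}$. We first show that, for small balls,
\begin{equation}\label{half}
|E\cap B_\rho(y)|=\tfrac12|B_\rho|\quad\Longrightarrow\quad a\,\Theta(y,10\rho)\ge c.
\end{equation}
Rescale to $y=0$ and $\rho=1$. Put $g(z)=\|\nabla U(\cdot,z)\|_{L^2(B_4)}$ and $G(t)=2\int_0^tg+tg(t)$. Joining $x$ to $x+h$ through the height $t$, we find $\|u(\cdot+h)-u\|_{L^2(B_3)}\le G(t)$ for $|h|\le t\le1$. Since $u=\pm1$, the $L^1$ norm of this difference is at most $G(t)^2/2$.

A vector $h\in B_2$ is the sum of at most $3/t$ equal steps of length at most $t$. Hence $\|u(\cdot+h)-u\|_{L^1(B_1)}\le3G(t)^2/(2t)$. Averaging over $h\in B_2$ gives $G(t)^2\ge ct$. By Hardy's inequality,
\[
\frac ca\le\int_0^1G(t)^2t^{-1-\sigma}dt\le C\int_0^1g(t)^2t^a\,dt\le C\mu(\Bp_5),
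\]
which proves \eqref{half}.

Every ball around $x\in\partial E$ contains points of density one for $E$ and for $E^c$. By continuity along the segment joining them, there are $y_j\to x$ and $\rho_j\to0$ satisfying the hypothesis of \eqref{half}. The lemma follows from the monotonicity of $\Theta$ in $r$ and its continuity in $x$.
\end{proof}

Solutions of \eqref{AC} are locally $C^{1,\alpha}$ with $1+\alpha>\sigma$, by the interior estimates for $\Ds$ and a bootstrap argument (see \cite{Si,CaSi,MSW}). Thus the equation holds pointwise.

\begin{lem}\label{apriori}
Let $s\in(0,1)$, let $u$ solve \eqref{AC}, and assume $\ep^\sigma\Lambda\le1$. Then:
\begin{itemize}
\item[(i)] $\int u^2(1+|y|)^{-n-\sigma}dy\le C\Lambda$;
\item[(ii)] $|u|\le C$ in $B_{39}$ and $|\nabla u|\le C/\ep$ in $B_{38}$;
\item[(iii)] $|u|\le1+C\ep^\sigma\Lambda^{1/2}$ in $B_{38}$;
\item[(iv)] if $x\in B_{38}$, $0<d\le1$ and $B_d(x)\cap\Sigma_{\tau_0}=\emptyset$, then $1-|u(x)|\le C\ep^\sigma(d^{-\sigma}+\Lambda^{1/2})$.
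\end{itemize}
\end{lem}

\begin{proof}
(i) Some $x\in B_1$ satisfies $W(u(x))\le C$ and $\int|u(x)-u(y)|^2|x-y|^{-n-\sigma}dy\le C\Lambda$. By (H3) we have $|u(x)|\le C$, and (i) follows. In particular $\int|u|(1+|y|)^{-n-\sigma}dy\le C\Lambda^{1/2}$.

(ii) Suppose that $u(x_1)>2$ at some $x_1\in B_{39}$. Let $\zeta=1-|x-x_1|^2$ and $k=2n+\sigma$. Let $x_0$ maximize $\zeta^k(u-2)$ in $\overline{B_1(x_1)}$, and put $d=\zeta(x_0)$ and $m=u(x_0)-2>0$. In $B_{d/4}(x_0)$, the function $md^k\zeta^{-k}$ touches $u-2$ from above at $x_0$, and its Hessian is bounded by $Cmd^{-2}$. Splitting the integral at the radius $\vartheta d$, with $\vartheta\le1/4$, we obtain
\[
-c\ep^{-\sigma}\ge\Ds u(x_0)\ge-Cm\vartheta^{2-\sigma}d^{-\sigma}+cm(\vartheta d)^{-\sigma}-C(\vartheta d)^{-n-\sigma}\Lambda^{1/2}.
\]
For a fixed small $\vartheta$, this yields $md^n\le C\Lambda^{1/2}$ and $d^{n+\sigma}\le C\ep^\sigma\Lambda^{1/2}$. Therefore $u(x_1)-2\le md^k\le C\ep^\sigma\Lambda\le C$. The lower bound is symmetric. The gradient bound is now the interior estimate for $u(x+\ep\,\cdot)$, whose tail is bounded because $\ep^\sigma\Lambda^{1/2}\le1$.

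(iii), (iv) By symmetry, it suffices to bound $w=u-1$ from above with $d=1$ in (iii), and $w=1-u$ from above when $u>1-\tau_0$ on $B_d(x)$ in (iv). In both cases $\Ds w\le-c\ep^{-\sigma}w$ on $B_d(x)\cap\{w>0\}$. Let $A=\sup_{B_{39}}|w|\le C$. Let $\xi\ge0$ be smooth, with $\xi(0)=0$ and $\xi=1$ outside $B_{1/2}$. If $w(x)>0$, then $w-A\xi((\cdot-x)/d)$ attains its maximum over $B_{39}$ at some $x_0\in B_{d/2}(x)$, and $w(x_0)\ge w(x)$. At this point $\Ds w(x_0)\ge-C(d^{-\sigma}+\Lambda^{1/2})$, which gives the claim.
\end{proof}

We record two consequences, valid when $\ep^\sigma\Lambda\le1$. By (ii),
\begin{equation}\label{unit}
\int_{B_{\ep/2}(x)}W(u)\,dy\ge c\ep^n\qquad\text{for }x\in\Sigma_\tau\cap B_2.
\end{equation}
If moreover $s\le1/2$, then (i), (ii) and Lemma \ref{ext} give
\begin{equation}\label{ACadm}
\mu(\Bp_{30})\le C\Lambda,\qquad|U|\le C(1+\Lambda^{1/2}z^\sigma)\quad\text{in }\Bp_{30}.
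\end{equation}

\section{Coverings under a density bound}\label{sec:bounded}

This section proves a version of the covering theorem of \cite{WWW} whose constants depend only on a ratio of densities and are uniform in $s$. The scheme is that of \cite{NV,DMSV}, with the compactness arguments replaced by \eqref{nondeg}. All half-balls that occur are assumed to lie in the domain of the stationary pair.

For a measure $\nu$ on $\R^n$, put
\[
\beta_\nu(x,t)^2=t^{-n-1}\inf_\Pi\int_{B_t(x)}\operatorname{dist}(y,\Pi)^2d\nu(y),
\]
where $\Pi$ runs over affine hyperplanes. We use the discrete Reifenberg theorem \cite[Theorem 3.4]{NV}, in the form given in \cite[Theorem 4.1]{WWW}.

\begin{thm}\label{reif}
There are $\delta_R,C_R>0$, depending only on $n$, with the following property. Let $B_{r_j}(y_j)$ be disjoint balls with $y_j\in B_1$ and $r_j\le1$, and let $\nu=\sum r_j^{n-1}\delta_{y_j}$. If
\[
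\int_0^{2r}\int_{B_r(x)}\beta_\nu(y,t)^2\,d\nu(y)\,\frac{dt}t\le\delta_Rr^{n-1}\quad\text{for all }x\in B_1,\ r\le1,
\]
then $\nu(B_1)\le C_R$.
\end{thm}

\begin{lem}\label{pack}
There is $\eta=\eta(n,s_0)>0$ such that the following holds for all $M>0$. Let $B_{r_j}(y_j)$ be finitely many disjoint balls, with $y_j\in B_1$, $r_j\le1$ and
\[
(1-\eta)M\le\Theta(y_j,r_j)\le\Theta(y_j,20)\le M.
\]
Then $\sum r_j^{n-1}\le C_R$.
\end{lem}

\begin{proof}
\textbf{Step 1.} Let $r_j\le t\le2$. Some $t'\in[t,2t]$ satisfies $D(y_j,t')\le2\eta M$. For small $\eta$, \eqref{nondeg} therefore gives
\[
\int_{\Bp_{2t}(y_j)}z^a|\nabla'U|^2\ge cMt^{n-\sigma}.
\]
Let $\nu$ be a measure supported on the centers. For fixed $\mathbf y$, the function $x\mapsto\psi_x(\mathbf y)$ is affine with gradient $-\nabla'U(\mathbf y)$. As in \cite[Lemma 3.2]{WW}, we use its zero set as a competitor and find
\[
t^{n+1}\beta_\nu(y_j,t)^2|\nabla'U(\mathbf y)|^2\le\int_{B_t(y_j)}\psi_x(\mathbf y)^2\,d\nu(x).
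\]
Multiply by $z^a$ and integrate over $\Bp_{2t}(y_j)\subset\Bp_{3t}(x)$. With $w(x,t)=\Theta(x,8t)-\Theta(x,4t)$, formula \eqref{D} gives
\begin{equation}\label{beta}
\beta_\nu(y_j,t)^2\le\frac{C}{Mt^{n-1}}\int_{B_t(y_j)}w(x,t)\,d\nu(x).
\end{equation}

\textbf{Step 2.} Put $\nu_t=\sum_{r_j\le t}r_j^{n-1}\delta_{y_j}$. We prove by induction on dyadic $\rho\le1$ that $\nu_\rho(B_\rho(x))\le C_R\rho^{n-1}$ for all $x$. This is trivial for small $\rho$. Assume that it holds for the dyadic radii up to $\rho/2$. By covering and by disjointness,
\[
\nu_t(B_{4t}(x))\le C(n)t^{n-1}\qquad\text{for all }x\text{ and all }t\le2\rho .
\]
Let $\nu$ be the restriction of $\nu_\rho$ to a ball of radius $\rho$. If $t<r_j$, then $\beta_\nu(y_j,t)=0$. If $t\ge r_j$, then $\nu\le\nu_t$ on $B_t(y_j)$, again by disjointness. For $r\le\rho$, \eqref{beta} and Fubini's theorem now give
\begin{align*}
\int_0^{2r}\int_{B_r(x)}\beta_\nu(y,t)^2d\nu(y)\frac{dt}t&\le\frac CM\int_0^{2r}\int_{B_{3r}(x)}w(y,t)\,d\nu_t(y)\frac{dt}t\\
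&\le C\eta\,\nu_{2r}(B_{3r}(x))\le C\eta r^{n-1}.
\end{align*}
Here we used $\int_{r_j}^{2r}w(y_j,t)\,dt/t\le\eta M$. For small $\eta$, Theorem \ref{reif} at the scale $\rho$ completes the induction.
\end{proof}

\begin{lem}\label{dich}
For $\rho,\kappa\in(0,1)$ there is $\delta=\delta(n,s_0,\rho,\kappa)\in(0,\rho)$ with the following property. Suppose that $0<\kappa M\le\Theta(x,\delta)\le\Theta(x,20)\le M$. Let $F\subset B_1(x)$ be a set on which
\[
(1-\delta)M\le\Theta(\cdot,\delta)\le\Theta(\cdot,20)\le M.
\]
Then either $F$ lies in the $\rho$-neighborhood of an affine $(n-2)$-plane, or $\Theta(x,1/10)\ge(1-\eta)M$.
\end{lem}

\begin{proof}
Here the constants may depend on $\rho$ and $\kappa$. If the first alternative fails, choose $y_0,\dots,y_{n-1}\in F$, each at distance at least $\rho$ from the affine span of its predecessors. Let $\Pi$ be the hyperplane through them, let $\bar x$ be the projection of $x$ on $\Pi$, and let $d=|x-\bar x|\le1$. By \eqref{D}, $\int_{\Bp_4(x)}z^a\psi_{y_i}^2\le C\delta M$. Since $\psi_y$ is affine in $y$,
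\begin{equation}\label{tang}
\int_{\Bp_4(x)}z^a\big(\psi_{\bar x}^2+|\nabla_\Pi U|^2\big)\le C\delta M,
\end{equation}
where $\nabla_\Pi$ is the gradient along $\Pi$.

For small $\delta$, there is $t\in[\delta^{1/(2n)},\delta^{1/(4n)}]$ with $D(x,t)\le4nM/|\log\delta|\le\sigma\kappa M/2$. Suppose that $d\ge2t$. In $\Bp_t(x)$ the definition of $\psi_{\bar x}$ gives
\[
d\,|\nabla'U|\le C\big(|\psi_{\bar x}|+|\nabla_\Pi U|+t|U_z|\big).
\]
Hence \eqref{nondeg} and \eqref{tang} imply $d^2M\le CM(t^2+\delta t^{-n})$. In all cases, therefore, $d\le C\delta^{1/(4n)}$.

Taking $\mathbf X=\varphi v$ in \eqref{stat}, with $v\in\R^n$, we get $\int\partial_v\varphi\,d\mu=\int z^a\partial_vU\,\nabla U\cdot\nabla\varphi$. Together with \eqref{tang}, this shows that $|\nabla_\Pi\Theta(\cdot,1/10)|\le C\delta^{1/2}M$ in $B_2(x)$. Also $|\nabla\Theta(\cdot,1/10)|\le CM$ there. Passing from $y_0$ to $\bar x$ and then to $x$, we find
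\[
\Theta(x,1/10)\ge\big(1-\delta-C\delta^{1/(4n)}\big)M .
\]
This is at least $(1-\eta)M$ for small $\delta$.
\end{proof}

\begin{prop}\label{bounded}
Let $(U,V)$ be stationary in $\Bp_{30}$, and let $r\in(0,1]$, $\kappa\in(0,1)$ and $M_0>0$. If $S\subset B_1$ and $\kappa M_0\le\Theta(\cdot,r)\le\Theta(\cdot,20)\le M_0$ on $S$, then $\cN(S,r)\le C(n,s_0,\kappa)\,r^{1-n}$.
\end{prop}

\begin{proof}
Let $f(M)$ be the supremum of $(r/t)^{n-1}\cN(A,r)$ over all $t\in[r,1]$ and all $A\subset S$ of diameter less than $t$ on which $\Theta(\cdot,20t)\le M$. This number is finite, and it vanishes for $M<\kappa M_0$. With $\delta$ from Lemma \ref{dich}, we claim that for $\kappa M_0\le M\le M_0$,
\begin{equation}\label{rec}
f(M)\le C(n)\rho f(M)+C(n,\delta)\big(1+f((1-\delta)M)\big).
\end{equation}
Fixing $\rho=\rho(n)$ so that the first term can be absorbed, and iterating, we then obtain $f(M_0)\le C(n,s_0,\kappa)$. This proves the proposition.

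To prove \eqref{rec}, take $A$ and $t$ as above and rescale so that $t=1$. Let $t_*$ be the least power of $2$ with $t_*\ge20r/\delta$. If $t_*\ge1$, then $\cN(A,r)\le C(n,\delta)$, so assume $t_*<1$. For $x\in A$ and dyadic $t\in[t_*,1]$, call $B_t(x)$ \emph{bad} if the set
\[
F=\{y\in A\cap B_t(x):\Theta(y,\delta t)>(1-\delta)M\}
\]
lies in the $\rho t$-neighborhood of an affine $(n-2)$-plane. In this case $F$ splits into $C(n)\rho^{2-n}$ pieces of diameter less than $\rho t$. The rest of $A\cap B_t(x)$ splits into $C(n,\delta)$ pieces of diameter less than $\delta t/20$. Hence
\begin{equation}\label{bad}
r^{n-1}\cN(A\cap B_t(x),r)\le t^{n-1}\big[C(n)\rho f(M)+C(n,\delta)\big(1+f((1-\delta)M)\big)\big].
\end{equation}
The same bound holds trivially for every ball of radius $t_*$.

If $B_1(x)$ is bad for some $x\in A$, we are done. Otherwise, let $t_x$ be the largest $t$ for which $B_t(x)$ is bad, and put $t_x=t_*$ if there is none. Then $B_{2t_x}(x)$ is not bad, so $\Theta(x,t_x/5)\ge(1-\eta)M$ by Lemma \ref{dich}. Vitali's lemma gives finitely many $x_j\in A$ such that the balls $B_{t_{x_j}/5}(x_j)$ are disjoint and the balls $B_{t_{x_j}}(x_j)$ cover $A$. By Lemma \ref{pack}, $\sum t_{x_j}^{n-1}\le C(n)$. Summing \eqref{bad} over these balls yields \eqref{rec}.
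\end{proof}

\section{A reverse H\"older inequality}\label{sec:RH}

\subsection{The Hessian estimate}
For a matrix field $\mathbf A$, let $\mathcal R\mathbf A=\Delta^{-1}\dv\dv\mathbf A$. The size of the constant in the next lemma is essential for us. The proof combines the decomposition of Br\'ezis and Strauss \cite{BS}, as used in \cite{OSS,BHV}, with the Burkholder--\v Sver\'ak function, whose quasiconvexity in the plane was proved in \cite{Gu,Ag}. We claim no originality for it, and include it to have the statement in all dimensions.

\begin{lem}\label{hess}
For $2\le p<\infty$, we have $\|\mathcal R\mathbf A\|_{L^p(\R^n)}\le(p-1)\|\mathbf A\|_{L^p(\R^n)}$.
\end{lem}

\begin{proof}
For $p=2$ this is Plancherel's theorem. Let $p>2$ and $q=p/(p-1)$. By duality and density, it suffices to show that $\|D^2\varphi\|_q\le(p-1)\|\Delta\varphi\|_q$ for $\varphi\in C_c^\infty(B)$, where $B$ is a ball. Put $f=-\Delta\varphi$, $X=|f|$ and $Y=|D^2\varphi|$.

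For $k>0$, let $w$ minimize $\int_B(\frac12|\nabla w|^2+k|w|-fw)$ in $H_0^1(B)$, and let $\Omega=\{w\ne0\}$. Then $w\in H^2(B)$ and $-\Delta w+m=f$, where $|m|\le k$ and $m=k\operatorname{sign}w$ on $\Omega$. Testing with Lipschitz approximations of $\operatorname{sign}w$ gives $k|\Omega|\le\int_\Omega X$. Almost everywhere in $B\setminus\Omega$ we have $D^2w=0$, and hence $X=|m|\le k$. Since $B$ is convex, $\|D^2(\varphi-w)\|_2\le\|\Delta(\varphi-w)\|_2=\|m\|_2$. Therefore
\[
\int_{B\setminus\Omega}(Y^2-X^2)\le k^2|\Omega|.
\]
Define $b_k=Y^2-X^2$ where $X+Y\le k$, and $b_k=k^2-2kX$ elsewhere. Then $b_k\le k^2-2kX$ everywhere, and $b_k\le Y^2-X^2$ where $X\le k$. It follows that
\[
\int_Bb_k\le2k^2|\Omega|-2k\int_\Omega X\le0 .
\]
A direct computation gives
\[
\int_0^\infty b_k\,k^{q-3}dk=\frac2{q(2-q)}\big(Y-(p-1)X\big)(X+Y)^{q-1}.
\]
By Burkholder's elementary inequality \cite{Bu},
\[
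Y^q-(p-1)^qX^q\le q^{2-q}\big(Y-(p-1)X\big)(X+Y)^{q-1}.
\]
Integration over $B$ finishes the proof.
\end{proof}

\subsection{The stress tensor}
In this subsection $s_0\le s\le1/2$, and $(U,V)$ is stationary in $\Bp_{30}$ with $|U|\le L(1+\Lambda^{1/2}z^\sigma)$ and $\Lambda\ge1$. Constants may depend on $L$. Write $H=z^a|\nabla U|^2$. The gradient estimate in balls of radius $z/2$ gives
\begin{equation}\label{H}
H\le C_1\big(z^{-1-\sigma}+\Lambda z^{\sigma-1}\big)\quad\text{in }B_{10}\times(0,2).
\end{equation}
Fix a smooth function $0\le\chi\le1$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. On $B_{10}$ define
\[
e=V+\frac12\int_0^2\chi H\,dz,\qquad\bS=\int_0^2\chi\,z^a\,\nabla'U\otimes\nabla'U\,dz .
\]
Then $\bS\ge0$ and $|\bS|\le\tr\bS\le2e$. We split the $z$-integral at the height $\rho$, and use monotonicity below this height and \eqref{H} above it. This gives
\begin{equation}\label{morrey}
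\int_{B_\rho(x)\cap B_4}e\le C\big(\mu(\Bp_{30})+\Lambda\big)\rho^{n-\sigma}\qquad\text{for }x\in B_4,\ \rho\le16 .
\end{equation}

Let $0<\delta\le1/10$ satisfy $\Lambda\delta^\sigma\le1$. Let $\varphi_\delta=\delta^{-n}\varphi(\cdot/\delta)$, where $\varphi\in C_c^\infty(B_1)$ is a fixed mollifier with $\varphi\ge c$ on $B_{1/2}$. We write $e_\delta,\bS_\delta,V_\delta$ for the convolutions with $\varphi_\delta$. Fix $\zeta\in C_c^\infty(B_3)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_2$. Finally, put
\begin{gather*}
\omega(x)=\delta^{-n}\int_{B_\delta(x)\times(0,2)}\min\{z/\delta,1\}\,H,\\
\widetilde\omega(x)=\delta^{-n}\int_{B_\delta(x)\times(0,2)}\min\{z/\delta,(\delta/z)^{\sigma/2}\}\,H,\\
I=\Lambda+\sup_{x\in B_4}\int_0^{16}\rho^{-n}\Big(\int_{B_\rho(x)\cap B_4}e\Big)d\rho .
\end{gather*}

\begin{lem}\label{stress}
In $B_3$ we have:
\begin{itemize}
\item[(i)] $\zeta e_\delta=\mathcal R(\zeta\bS_\delta)+G$, where $|G|\le CI$;
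\item[(ii)] $\tr\bS_\delta\le\sigma(e_\delta-V_\delta)+C\omega$;
\item[(iii)] $\omega\le C\delta^{-\sigma}$ and $\omega^2\le C\delta^{-\sigma}\widetilde\omega+C\Lambda^2$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The fields $\mathbf X=(\chi(z)X(y),0)$ in \eqref{stat} give
\[
\nabla e-\dv\bS=-\int_1^2\chi'z^aU_z\nabla'U\,dz .
\]
By \eqref{H}, the right side is bounded by $C\Lambda$. Thus $\nabla(\zeta e_\delta)=\dv(\zeta\bS_\delta)+F$, where $F$ is supported in $B_3$ and $|F|\le C(e_\delta+\Lambda)$. Apply $\Delta^{-1}\dv$. The remainder $G=\Delta^{-1}\dv F$ satisfies $|G|\le C|\cdot|^{1-n}*|F|\le CI$ in $B_3$.

(ii) Take $\mathbf X=(0,z\chi(z/\delta)\varphi_\delta(x-y))$ in \eqref{stat}. The terms in which a derivative falls on $\chi$ or on $\varphi_\delta$ are bounded by $C\omega(x)$. Since $\frac{1+a}2|\nabla U|^2-U_z^2=|\nabla'U|^2-\frac\sigma2|\nabla U|^2$, we obtain
\[
\Big|\int\chi(z/\delta)\varphi_\delta(x-y)\,z^a\Big(|\nabla'U|^2-\frac\sigma2|\nabla U|^2\Big)d\mathbf y\Big|\le C\omega(x).
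\]
Replacing $\chi(z/\delta)$ by $\chi(z)$ changes the integrand only for $z\ge\delta$, and costs another $C\omega(x)$.

(iii) We have $|U|\le C$ for $z\le2\delta$. Let $\xi$ be a cutoff at the scale $\delta$ that equals one on $B_\delta(x)\times[0,\delta]$. Test the equation for $U$ with $(z^\sigma-t^\sigma)_+\xi^2U$. The derivative of the first factor produces $\frac\sigma2\int_{\{z>t\}}\xi^2\partial_z(U^2)$, which is $O(\delta^n)$ after an integration by parts. Young's inequality and the limit $t\to0$ give
\[
\int_{B_\delta(x)\times(0,\delta)}z|\nabla U|^2\le C\delta^n .
\]
For $z\le\delta$ we have $(z/\delta)H\le\delta^{-\sigma}z|\nabla U|^2$, because $a\ge0$. Hence $H_1=\min\{H,C_1z^{-1-\sigma}\}$ satisfies
\begin{equation}\label{H1}
\delta^{-n}\int_{B_\delta(x)\times(0,2)}\min\{z/\delta,(z/\delta)^{\sigma/2}\}\,H_1\le C\delta^{-\sigma}.
\end{equation}
Let $\omega_1$ be defined like $\omega$, with $H_1$ in place of $H$. Then $\omega\le\omega_1+C\Lambda$ by \eqref{H}. By \eqref{H1} and the Cauchy--Schwarz inequality, $\omega_1\le C\delta^{-\sigma}$ and $\omega_1^2\le C\delta^{-\sigma}\widetilde\omega$. Since $\Lambda\le\delta^{-\sigma}$, (iii) follows.
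\end{proof}

\subsection{The distribution of densities}
For $s<1/2$ we fix $p=\max\{2,\frac1\sigma+\frac12\}$. Then
\begin{equation}\label{p}
p-\frac1\sigma\ge\frac12,\qquad1-\sigma(p-1)=\min\Big\{a,\frac\sigma2\Big\}\ge s_0a .
\end{equation}

\begin{prop}\label{RH}
Under the assumptions of Theorem \ref{cover}, there is $t\in(0,1/100)$ with
\begin{equation}\label{t}
\Lambda t^\sigma\le1,\qquad\Lambda t^{-a}\le C\Lambda^{1/\sigma},
\end{equation}
and there is a covering of $B_1$ by balls $B_t(x_i)$, $x_i\in B_1$, such that
\begin{equation}\label{moment}
\sum_it^{n-1}\Lambda_i^p\le C\Lambda^{1/\sigma},\qquad\text{where }\Lambda_i=a\,t^{\sigma-n}\mu(\Bp_{30t}(x_i)).
\end{equation}
Here $C=C(n,s_0,L)$.
\end{prop}

\begin{proof}
\textbf{Step 1.} The choice of the scale. Let $\delta_0=\frac1{10}(a^4/\Lambda)^{1/\sigma}$. For every $z>0$,
\[
\int_0^\infty\min\{z/\delta,(\delta/z)^{\sigma/2}\}\,\frac{d\delta}\delta=1+\frac2\sigma .
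\]
Average over $\delta\in[\delta_0\exp(-1/a),\delta_0]$ with respect to the probability measure $a\,d\delta/\delta$. This produces a $\delta$ in that interval with
\begin{equation}\label{pigeon}
\int_{B_3}\widetilde\omega\le Ca\,\mu(\Bp_{30})\le C\Lambda .
\end{equation}
Since $a^{-a}$ is bounded and $1+a/\sigma=1/\sigma$, we also have
\begin{equation}\label{delta}
\Lambda\delta^\sigma\le a^4,\qquad\Lambda\delta^{-a}\le C\Lambda^{1/\sigma}.
\end{equation}

\textbf{Step 2.} The $L^p$ estimate. By \eqref{morrey} and \eqref{adm}, $I\le C\Lambda/a^2$. Lemmas \ref{hess} and \ref{stress}(i),(ii) give
\[
\|\zeta e_\delta\|_p\le(p-1)\|\zeta\tr\bS_\delta\|_p+CI\le\sigma(p-1)\|\zeta e_\delta\|_p+C\|\omega\|_{L^p(B_3)}+\frac{C\Lambda}{a^2}.
\]
By Lemma \ref{stress}(iii) and \eqref{pigeon},
\[
\int_{B_3}\omega^p\le C\delta^{-\sigma(p-2)}\big(\delta^{-\sigma}\Lambda+\Lambda^2\big)\le C\Lambda\delta^{-\sigma(p-1)}.
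\]
Moreover $(\Lambda/a^2)^p\le\Lambda\delta^{-\sigma(p-1)}$, by \eqref{delta} and because $4(p-1)\ge2p$. We absorb the first term on the right by \eqref{p}, and obtain
\begin{equation}\label{Lp}
\int_{B_2}(a\,\delta^\sigma e_\delta)^p\,dx\le C\Lambda\delta^\sigma .
\end{equation}

\textbf{Step 3.} Let $t=\delta/100$, and let $\{x_i\}$ be a maximal $t$-separated subset of $B_1$. For $x\in B_t(x_i)$ we have $B_{30t}(x_i)\subset B_{\delta/2}(x)$, and so $\Lambda_i\le Ca\,\delta^\sigma e_\delta(x)$. Thus \eqref{Lp} gives $\sum t^{n-1}\Lambda_i^p\le C\Lambda\delta^{-a}$. Now \eqref{t} and \eqref{moment} follow from \eqref{delta}.
\end{proof}

\section{Proofs of the main results for $s<1/2$}\label{sec:small}

\begin{proof}[Proof of Theorem \ref{cover}]
Fix $n,s,\lambda,L$ and $r_0\in(0,1)$. Write $S_r=\{x\in B_1:a\Theta(x,r)\ge\lambda\}$. Let $\Phi$ be the supremum of $\Lambda^{-1/\sigma}r^{n-1}\cN(S_r,r)$ over all $r\in[r_0,1]$, all $\Lambda\ge1$, and all stationary pairs satisfying \eqref{adm}. Clearly $\Phi\le C/r_0<\infty$. We have to bound $\Phi$ independently of $r_0$.

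Take such $r$, $\Lambda$ and $(U,V)$, and let $t,x_i,\Lambda_i$ be given by Proposition \ref{RH}.

\textbf{Case 1.} $r\ge t$. Every $x\in S_r$ satisfies $a\mu(\Bp_r(x))\ge\lambda r^{n-\sigma}$. Using a maximal $r$-separated subset of $S_r$ and \eqref{t}, we get
\[
r^{n-1}\cN(S_r,r)\le C\Lambda r^{-a}\le C\Lambda t^{-a}\le C\Lambda^{1/\sigma}.
\]

\textbf{Case 2.} $r<t$. Let $K\ge1$ be chosen below. Rescale $B_t(x_i)$ to $B_1$, so that $r$ becomes $r/t\in[r_0,1]$. If $B_t(x_i)$ meets $S_r$, then $\Lambda_i\ge\lambda$ by monotonicity.

If $\lambda\le\Lambda_i\le K$, apply Proposition \ref{bounded} with $M_0=K/a$ and $\kappa=\lambda/K$. It gives
\[
r^{n-1}\cN(S_r\cap B_t(x_i),r)\le C(K)\,t^{n-1}\le C(K)\lambda^{-p}\,t^{n-1}\Lambda_i^p .
\]
If $\Lambda_i>K$, the rescaled pair satisfies \eqref{adm} with $\Lambda_i$ in place of $\Lambda$ and with the same $L$, because $\Lambda^{1/2}t^\sigma\le1\le\Lambda_i^{1/2}$. By the definition of $\Phi$ and by \eqref{p},
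\[
r^{n-1}\cN(S_r\cap B_t(x_i),r)\le\Phi\,t^{n-1}\Lambda_i^{1/\sigma}\le K^{-1/2}\Phi\,t^{n-1}\Lambda_i^p .
\]

Sum over $i$ using \eqref{moment}, and take the supremum in both cases. We obtain
\[
\Phi\le C(n,s_0,\lambda,L,K)+C(n,s_0,L)\,K^{-1/2}\Phi .
\]
For a large $K=K(n,s_0,L)$ the last term is absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sets}]
We may assume that $\partial E\cap B_1\ne\emptyset$. Lemmas \ref{clear} and \ref{ext} give
\[
\lambda_0\le a\mu(\Bp_{30})\le CaP_{2s}(E,B_{40}).
\]
Hence \eqref{adm} holds with $L=1$ and $\Lambda=C'aP_{2s}(E,B_{40})\ge1$, for a suitable $C'=C'(n,s_0)$. By Lemma \ref{clear} and Theorem \ref{cover}, $\cN(\partial E\cap B_1,r)\le C\Lambda^{1/\sigma}r^{1-n}$ for all $r\in(0,1]$. This bounds both terms in \eqref{per}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $s<1/2$]
If $\ep^\sigma\Lambda>1$, then $\fm r>1$ and \eqref{vol} is trivial. Otherwise \eqref{ACadm} holds. By \eqref{unit} and monotonicity, $\Theta(x,r)\ge\Theta(x,\ep)\ge c$ for $x\in\Sigma_\tau\cap B_1$ and $r\in[\ep,1]$. Theorem \ref{cover}, with $s_0=s$, now gives $\cN(\Sigma_\tau\cap B_1,r)\le C\Lambda^{1/\sigma}r^{1-n}$.
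\end{proof}

\section{A lower density bound for $s\ge1/2$}\label{sec:density}

\begin{prop}\label{density}
Let $s\in[1/2,1)$, let $u$ solve \eqref{AC}, and assume $\ep^\sigma\Lambda\le1$. Put $r_*=\min\{1,\ep^{1-\sigma}\Lambda^{-1/2}\}$. If $x\in\Sigma_\tau$, $B_r(x)\subset B_2$ and $\ep\le r\le r_*$, then
\[
\int_{B_r(x)}W(u)\,dy\ge c\,\ep\,r^{n-1}.
\]
\end{prop}

By \cite[Theorem 2]{PSV}, there is a strictly increasing solution $g:\R\to(-1,1)$ of $\Ds g+W'(g)=0$ with $g(\pm\infty)=\pm1$ and
\[
1-|g(t)|\le C(1+|t|)^{-\sigma},\qquad g'(t)\le C(1+|t|)^{-1-\sigma}.
\]
Put $\alpha(\rho)=1/\rho$ if $s>1/2$, and $\alpha(\rho)=(\log\rho)/\rho$ if $s=1/2$.

\begin{lem}\label{barrier}
Let $\rho\ge2$ and $d(x)=(|x-y|^2-\rho^2)/(2\rho)$. Then
\[
|\Ds[g(d)]+W'(g(d))|\le C\alpha(\rho)\quad\text{in }B_{2\rho}(y).
\]
\end{lem}

\begin{proof}
Let $\xi=(x-y)/\rho$ and $d=d(x)$, so that $d(x+h)=d+\xi\cdot h+|h|^2/(2\rho)$. By the equation for $g$, the quantity to be estimated equals
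\[
(1-|\xi|^\sigma)W'(g(d))-\gamma_{n,s}\int\frac{g\big(d+\xi\cdot h+\frac{|h|^2}{2\rho}\big)-g(d+\xi\cdot h)}{|h|^{n+\sigma}}\,dh .
\]
The first term is $O(1/\rho)$, since $\big|1-|\xi|^\sigma\big|\le\big|1-|\xi|^2\big|=2|d|/\rho$ and $|W'(g(d))|\le C/(1+|d|)$. The region $|h|\ge\rho/8$ contributes $O(\rho^{-\sigma})$ to the integral.

For $k\le\rho/8$ and $t\in[0,1]$, we have
\[
\int_{B_k}g'\Big(d+\xi\cdot h+\frac{t|h|^2}{2\rho}\Big)dh\le Ck^{n-1}\min\{k,1\}.
\]
Indeed, if $|\xi|\ge1/4$, the argument of $g'$ has slope at least $1/8$ in the direction of $\xi$, and $g'$ is bounded and integrable. If $|\xi|<1/4$, the argument is below $-\rho/4$, so $g'\le C/\rho$. Consequently, the region $|h|<\rho/8$ contributes at most $C\rho^{-1}\sum k^{1-\sigma}\min\{k,1\}$, where the sum runs over dyadic $k\le\rho$. This is at most $C\alpha(\rho)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{density}]
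We may assume $\tau\le\tau_0$. Let $R=r/(5\ep)$. Define $w(y)=u(x+\ep y)$ in $B_{10R}$, and $w=0$ elsewhere. Since $\ep^\sigma\Lambda^{1/2}\le1/R$, Lemma \ref{apriori} gives
\begin{equation}\label{w}
|w|\le1+\frac CR\ \text{ in }\R^n,\qquad|\Ds w+W'(w)|\le\frac CR\ \text{ in }B_{5R}.
\end{equation}
We have $|w(0)|\le1-\tau$, and we must show that $\int_{B_{5R}}W(w)\ge cR^{n-1}$. We shall choose, in this order, a small constant $\vartheta=\vartheta(n)$ and large constants $A$ and $R_0$. For $R\le R_0$ the claim follows from \eqref{unit}, so let $R>R_0\ge1/\vartheta$.

\textbf{Step 1.} Reduction to the case of a hole. Suppose that every ball of radius $5\vartheta R$ in $B_R$ meets $\{|w|\le1-\tau\}$. Then $B_{5R}$ contains $c(n)\vartheta^{-n}$ disjoint balls of radius $5\vartheta R$ centered on this set. Fix $\vartheta$ so small that $c(n)\vartheta^{-1}\ge1$. Then the claim for the radius $\vartheta r$ implies the claim for $r$, with the same constant.

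By induction, it therefore suffices to treat the case where $|w|>1-\tau$ in some ball $B_{5\vartheta R}(y_0)\subset B_R$. Replacing $w$ by $-w$ and $W$ by $W(-\,\cdot)$ if necessary, we assume $w<-1+\tau$ there.

\textbf{Step 2.} Sliding. Let $Y=\mathbb Z^n\cap B_{\vartheta R}(y_0)$ and $\alpha=\alpha(R)$. For $y\in Y$ and $\rho\in[\vartheta R,2R]$, let $d$ be as in Lemma \ref{barrier}, and put $b=g(d)+A\alpha$. If $A$ is large, \eqref{w} and the decay of $1-g$ give $w<b$ wherever $d\ge\rho$. Suppose that $w-b$ has a nonnegative maximum at $\bar x$. Then $\bar x\in B_{\sqrt3\rho}(y)\subset B_{9R/2}$, and at $\bar x$ we have
\begin{equation}\label{touch}
0\le\Ds(w-b)\le W'(g(d))-W'(w)+C\alpha,\qquad w\ge g(d)+A\alpha,
\end{equation}
with $C$ independent of $A$. Fix $A$ with $c_0A>C$. Then $w(\bar x)$ and $g(d(\bar x))$ cannot both lie within $2\tau$ of the same well. We take $R_0$ so large that $A\alpha<\tau/2$.

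For $\rho=\vartheta R$, such a point $\bar x$ would lie in the hole, so that $-1<g(d)<w<-1+\tau$ at $\bar x$. This has just been excluded, so $w<b$ everywhere. For $\rho=2R$, we have $d(0)\le-3R/4$, and hence $b(0)<-1+\tau\le w(0)$. Thus there is a first $\rho$ for which $b$ touches $w$ from above. Denote the corresponding functions by $b_y$ and $d_y$, and a contact point by $x_y$.

Since $w=g(d_y)+A\alpha$ at $x_y$, the restriction above forces $|w(x_y)|\le1-\tau$. Hence $|d_y(x_y)|\le d_0$ for a constant $d_0$. Moreover, \eqref{touch} gives
\begin{equation}\label{close}
\int_{\R^n}\frac{(b_y-w)(x_y+h)}{|h|^{n+\sigma}}\,dh\le C\alpha,\qquad b_y-w\ge0 .
\end{equation}

\textbf{Step 3.} The choice of a scale. Let $k_0=4d_0+4$. We claim that there are $k\in[k_0,R^{1/3}]$ and $Y'\subset Y$ with $\#Y'\ge cR^n$ such that
\begin{equation}\label{good}
\int_{B_{8k}(x_y)}|b_y-w|\le\frac{Ck^{n+1}}R\qquad\text{for all }y\in Y'.
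\end{equation}
For $s>1/2$, take $k=k_0$ and $Y'=Y$. For $s=1/2$, \eqref{close} gives
\[
\sum_{k\text{ dyadic}}k^{-n-1}\int_{B_{8k}(x_y)}|b_y-w|\le\frac{C\log R}R .
\]
There are at least $c\log R$ dyadic numbers in $[k_0,R^{1/3}]$. Summing over $y\in Y$, choosing the best $k$ and applying Chebyshev's inequality, we obtain \eqref{good}.

\textbf{Step 4.} Counting the contact points. Let $\nu_y=(x_y-y)/|x_y-y|$. Suppose that $y,y'\in Y'$ and $|x_y-x_{y'}|\le2k$, and let $B=B_{6k}(x_y)$. By \eqref{good} and the layer cake formula,
\[
\int_{-1}^1\big|(\{d_y<t\}\triangle\{d_{y'}<t\})\cap B\big|\,g'(t)\,dt\le\int_B|b_y-b_{y'}|\le\frac{Ck^{n+1}}R .
\]
For $|t|\le1$, the sets $\{d_y<t\}$ and $\{d_{y'}<t\}$ are balls of radius comparable to $R$. Up to sets of measure $Ck^{n+1}/R$, they agree in $B$ with half-spaces with outer normals $\nu_y$ and $\nu_{y'}$ whose boundaries meet $B_{3k}(x_y)$. The symmetric difference of two such half-spaces has measure at least $ck^n|\nu_y-\nu_{y'}|$ in $B$. Therefore $|\nu_y-\nu_{y'}|\le Ck/R$.

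It follows that $y'$ lies within distance $Ck$ of the segment $\{x_y-t\nu_y:0\le t\le4R\}$. For a given $y$, at most $CRk^{n-1}$ lattice points $y'$ have this property. Hence a maximal $2k$-separated subset of $\{x_y:y\in Y'\}$ has at least $c(R/k)^{n-1}$ elements. The corresponding balls $B_k(x_y)$ are disjoint and lie in $B_{5R}$. On each of them, \eqref{good} gives
\[
\int_{B_k(x_y)}W(w)\ge\int_{B_k(x_y)}W(g(d_y))-\frac{Ck^{n+1}}R-C\alpha k^n\ge ck^{n-1}.
\]
In the last step we used that the shell $\{|d_y|\le1\}$ has measure at least $ck^{n-1}$ in $B_k(x_y)$, that $k\le R^{1/3}$, and that $R_0$ is large. Summing over the balls completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main} for $s\ge1/2$}\label{sec:large}

Write $\Sigma=\Sigma_\tau\cap B_1$. It suffices to show that $\cN(\Sigma,r)\le C\fm r^{1-n}$. This is trivial when $\fm r$ is bounded below by a positive constant.

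\begin{proof}[Proof for $s>1/2$]
We may assume $\fm r\le1$. Then $\ep^\sigma\Lambda=\fm\ep\le1$ and $r\le r_*$. Applying Proposition \ref{density} at the points of a maximal $r$-separated subset of $\Sigma$, we get
\[
c\,\ep\,r^{n-1}\cN(\Sigma,r)\le\int_{B_2}W(u)\le\ep^\sigma\Lambda=\ep\,\fm .\qedhere
\]
\end{proof}

\begin{proof}[Proof for $s=1/2$]
Let $Q=1/(\ep\Lambda)$. If $Q$ is bounded above, then $\fm\ep$ is bounded below. We may therefore assume that $Q$ is large, so that $\fm$ is comparable to $\Lambda/\log Q$. Put $\delta=\ep Q^{1/2}$. Then $\Lambda\delta=Q^{-1/2}$ and $\delta\le r_*$.

By Proposition \ref{density} and \eqref{D}, we have $D(x,t)\ge c$ for $x\in\Sigma$ and $2\ep\le t\le\delta$. Hence
\begin{equation}\label{log}
\Theta(x,t)\ge c\log Q\qquad\text{for }x\in\Sigma,\ \delta/8\le t\le1 .
\end{equation}
Together with \eqref{ACadm}, this gives $r^{n-1}\cN(\Sigma,r)\le C\Lambda/\log Q$ for $r\ge\delta/8$. For $r<\delta/8$, the same bound follows from Proposition \ref{density} once we prove that
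\begin{equation}\label{pot}
\int_{\cJ_{\delta/8}(\Sigma)}V\le\frac{C\Lambda}{\log Q}.
\end{equation}

We use the notation of Lemma \ref{stress}. By Lemmas \ref{ext} and \ref{apriori}, $e\le C/\ep$ in $B_4$. Combining this with \eqref{morrey}, we get
\[
I\le\Lambda+C\int_0^{16}\min\Big\{\frac\Lambda\rho,\frac1\ep\Big\}d\rho\le C\Lambda\log Q .
\]
Multiply the identity in Lemma \ref{stress}(i) by $\zeta e_\delta$ and integrate. Since $\mathcal R$ is a contraction on $L^2$ and $\int\zeta e_\delta\le C\Lambda$,
\[
\int\zeta^2e_\delta^2\le\frac12\int\zeta^2e_\delta^2+\frac12\int\zeta^2(\tr\bS_\delta)^2+C\Lambda^2\log Q .
\]
Lemma \ref{stress}(ii),(iii) give $e_\delta-\tr\bS_\delta\ge V_\delta-C/\delta$. Also $e_\delta\le e_\delta+\tr\bS_\delta\le3e_\delta$. Therefore
\[
e_\delta^2-(\tr\bS_\delta)^2\ge V_\delta e_\delta-Ce_\delta/\delta ,
\]
and it follows that
\[
\int\zeta^2V_\delta e_\delta\le\frac{C\Lambda}\delta+C\Lambda^2\log Q\le\frac{C\Lambda}\delta .
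\]
On $\cJ_{\delta/4}(\Sigma)$ we have $e_\delta\ge c\,\delta^{-1}\log Q$, by \eqref{log}. Since $\int_{\cJ_{\delta/4}(\Sigma)}V_\delta\ge c\int_{\cJ_{\delta/8}(\Sigma)}V$, this proves \eqref{pot}.
\end{proof}

\section{Proof of Proposition \ref{potential} and sharpness}\label{sec:last}

\begin{proof}[Proof of Proposition \ref{potential}]
If $t\ge1/2$, the claim follows from $\int_{B_{1/2}}W(u)\le\ep^\sigma\Lambda=t^\sigma$. Let $t<1/2$. Put $\ell=\Lambda^{-1/\sigma}$ and $d(x)=\min\{\operatorname{dist}(x,\Sigma_{\tau_0}),\ell/2\}$. Since $\Lambda^{1/2}\le\ell^{-\sigma}$, Lemma \ref{apriori} gives
\[
W(u)\le C\min\{1,(\ep/d)^{2\sigma}\}\quad\text{in }B_{1/2}.
\]
By Theorem \ref{main}, $|\{d<r\}\cap B_{1/2}|\le Cr/\ell$ for $r\ge\ep$. Thus
\[
\int_{B_{1/2}}W(u)\le C\Big(\frac\ep\ell+\int_\ep^\ell\Big(\frac\ep r\Big)^{4s}\frac{dr}\ell+\Big(\frac\ep\ell\Big)^{4s}\Big).
\]
As $t=\ep/\ell$, this is the stated bound in each of the three cases.
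\end{proof}

\subsection*{Sharpness of Theorem \ref{sets}}
For $\ell\in(0,1]$, let $E=\{\sin(\pi x_n/\ell)>0\}$. Reflection in any component of $\partial E$ exchanges $E$ with its complement. Hence the nonlocal mean curvature vanishes and $E$ is stationary. We have $\mathcal H^{n-1}(\partial E\cap B_1)\ge c/\ell$, while
\[
(1-2s)P_{2s}(E,B_{40})\le C(1-2s)\int_{\R^n}\frac{\min\{|h|/\ell,1\}}{|h|^{n+2s}}\,dh\le C\ell^{-2s},
\]
with $C=C(n,s_0)$. So \eqref{per} is attained up to a constant, for all $\ell$ and all $s\in[s_0,1/2)$.

\subsection*{Sharpness of Theorem \ref{main}}
Let $W$ be even, and let $2\ep\le\ell\le1$. Minimize the energy per period among odd $2\ell$-periodic functions of $x_n$. By truncation, there is a minimizer $u$ with $|u|\le1$. Because $W'$ is odd, $u$ solves the equation in all of $\R^n$. It vanishes on $\{x_n\in\ell\mathbb Z\}$, so the left side of \eqref{vol} is at least $cr/\ell$ for $r\le\ell$.

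Let $u_0$ be the truncation of $(\ell/\ep)\sin(\pi x_n/\ell)$ at $\pm1$. Over one period,
\[
\int W(u_0)\le C\ep,\qquad\int|u_0(\cdot+h)-u_0|^2\le C\min\{h^2/\ep,|h|,\ell\}.
\]
Comparison with $u_0$ gives
\[
\Lambda\le\begin{cases}C\ell^{-2s},&s<\frac12,\\ C\ell^{-1}\log(\ell/\ep),&s=\frac12,\\ C\ell^{-1}\ep^{1-2s},&s>\frac12.\end{cases}
\]
In each case $\fm\le C/\ell$. The two sides of \eqref{vol} are therefore comparable whenever $\ep\le r\le\ell$.

\end{document}
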